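\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Global well-posedness of the hard-sphere Boltzmann equation via X-ray estimates}
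\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the hard-sphere Boltzmann equation in $\R^d$, $d\ge2$, globally in time with smallness assumed only in the critical Lebesgue space $L^1_vL^d_x$. If the datum also lies in $L^1_vB^s_{1,1}$ or $L^1_vW^{s,1}$, $s\ge d-1$, with arbitrarily large norm, then the solution is unique, stays in that space, scatters there and depends on the datum in a locally Lipschitz way. For data without any regularity, one finite velocity moment suffices for existence and scattering. The main tool is a bilinear estimate for the gain term, which we reduce to the endpoint bound for the X-ray transform in $\R^{d-1}$.
\end{abstract}

\noindent\textbf{MSC 2020}: 35Q20, 44A12

\tableofcontents

\section{Introduction}
This paper is concerned with the initial value problem
\begin{equation}\tag{IVP}\label{IVP}
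\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f(0)=f^0,
\end{equation}
for $t>0$ and $x,v\in\R^d$, $d\ge2$. Here $Q(f,g)=Q^+(f,g)-fL(g)$, with
\begin{align*}
Q^+(f,g)(v)&=\int_{\R^d}\int_{S^{d-1}_+}f(v^*)g(u^*)B(v-u,\omega)\dd\omega\dd u,\\
L(g)(v)&=\int_{\R^d}\int_{S^{d-1}_+}g(u)B(v-u,\omega)\dd\omega\dd u,
\end{align*}
where $S^{d-1}_+$ is a fixed hemisphere and
\[
v^*=v-[\omega\cdot(v-u)]\omega,\qquad u^*=u+[\omega\cdot(v-u)]\omega .
\]
The kernel is $B(z,\omega)=|z|\,b(\omega\cdot z/|z|)$ with a bounded measurable function $b\ge0$. Hard spheres correspond to $b(\tau)=|\tau|$.

For a space $E$ of functions of $x$ we put $\norm{F}_{L^1_vE}=\int\norm{F(\cdot,v)}_E\dd v$. Throughout, $s\ge d-1$, and $\cX^s$ stands for $L^1_vB^s_{1,1}$ or, if $s$ is an integer, for either $L^1_vB^s_{1,1}$ or $L^1_vW^{s,1}$. Niesdroy \cite{Nie26} proved that \eqref{IVP} is globally well-posed for data which are small in $\cX^s$. Our aim is to show that no derivative has to be small. We only require smallness in
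\[
\cL:=L^1_vL^d_x ,
\]
a space which contains $\cX^s$ by the Sobolev embedding.

The argument of \cite{Nie26} uses the transversality of the two incoming free flows and handles gain and loss alike. The gain term involves a third flow, namely the outgoing one, and an average over its direction. Using both facts, we bound it in $\cL$ without derivatives. We then construct equivalent norms, adapted to the datum, on a derivative-free space $\cY\supset\cX^s$. In these norms the datum is small, while the bound for the gain term is uniform. The loss term remains large and is controlled by its sign and by a linear estimate.

We write $(U(t)\varphi)(x,v)=\varphi(x-tv,v)$. Mild solutions are nonnegative by definition, see Definition~\ref{def_mild}.

\begin{thm}[Global well-posedness for data small in $L^1_vL^d_x$]\label{thm_main}
There is $\varepsilon_0>0$, depending only on $d\ge2$ and $\sup b$, such that the following holds for all $f^0\ge0$ with $\norm{f^0}_{\cL}<\varepsilon_0$.
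\begin{enumerate}
\item If $f^0\in\cX^s$, then \eqref{IVP} has exactly one global mild solution $f$, and $Q(f,f)\in L^1((0,\infty),\cX^s)$.
\item If $|v|f^0\in\cL$, then \eqref{IVP} has a global mild solution $f$.
\end{enumerate}
The norms $\norm{f^0}_{\cX^s}$ and $\norm{|v|f^0}_{\cL}$ may be arbitrarily large. With $\cX=\cX^s$ in case 1 and $\cX=\cL$ in case 2, we have:
\begin{enumerate}[(i)]
\item \emph{Continuity in time.} $f\in C([0,\infty),\cX)$ is bounded, and $\norm{\sup_{t\ge0}U(-t)f(t)}_{\cL}\le2\norm{f^0}_{\cL}$.
\item \emph{Lipschitz dependence.} In case 1 there are a neighbourhood of $f^0$ in $\cX^s$ and a constant $C$ such that the solutions $g,\tilde g$ with nonnegative data $g^0,\tilde g^0$ in this neighbourhood satisfy
\[
\sup_{t\ge0}\norm{g(t)-\tilde g(t)}_{\cX^s}+\norm{Q(g,g)-Q(\tilde g,\tilde g)}_{L^1_t\cX^s}\le C\norm{g^0-\tilde g^0}_{\cX^s}.
\]
\item \emph{Scattering.} For some $f_\infty\in\cX$ we have $\norm{f(t)-U(t)f_\infty}_{\cX}\to0$ as $t\to\infty$.
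\end{enumerate}
\end{thm}

\begin{remark}
The equation is invariant under $f\mapsto\lambda\mu^df(\lambda t/\mu,\lambda x,\mu v)$, $\lambda,\mu>0$. Among the spaces $L^r_vL^p_x$, only $\cL$ has an invariant norm.

The new data are not rescalings of small data in $\cX^s$. Take nonnegative $\chi,\psi\in C_c^\infty(\R^d)$ with $\norm{\chi}_{L^d}=\norm{\psi}_{L^1}=1$, and let
\[
f^0(x,v)=\tfrac{\varepsilon_0}{2}\,\delta^{-\frac{d-1}{d}}\chi(x_1,x'/\delta)\,\psi(v),\qquad x=(x_1,x').
\]
Case 1 applies for all $\delta>0$ and all such $\psi$. The quantity $\int\sup_{x'}\int f^0\dd x_1\dd v$ is scaling invariant and bounded by $C\norm{f^0}_{\cX^s}$, and it tends to infinity as $\delta\to0$. The $L^d_{x,v}$-norm is large too if $\psi$ is concentrated, for instance on two opposite beams.
\end{remark}

\begin{remark}
Uniqueness and Lipschitz dependence do not require derivatives either. Theorem~\ref{thm_Y} gives them in the space $\cY$. It covers, for example, every bounded, compactly supported and a.e.\ continuous $f^0\ge0$ with $\norm{f^0}_{\cL}<\varepsilon_0$. We do not prove uniqueness for the general data of case 2. The constant in (ii) depends on $f^0$. We omit $d=1$, where the critical index $d-1$ is already zero.
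\end{remark}

\subsection{Comments on the literature}
For large data, DiPerna and Lions \cite{DL89} constructed global renormalized solutions. A recent preprint \cite{Ope26} reports that such solutions can be non-unique for hard spheres on the torus. Ill-posedness of the hard-sphere equation in Sobolev spaces of low order is studied in \cite{CGSZ26}.

The theory near vacuum starts with Illner and Shinbrot \cite{IS84}, who worked in weighted $L^\infty$-spaces. We use their idea of a majorant transported by the free flow, and the monotone iteration of Kaniel and Shinbrot \cite{KS78}. Ars\'enio \cite{Ars11} obtained global solutions, without uniqueness, for small data in $L^d_{x,v}$ and kernels satisfying an integrability condition in the relative velocity. Case 2 is a result of this type for hard spheres. Theorems in which a critical norm is small and a stronger norm is merely finite are due to Chen, Denlinger and Pavlovi\'c \cite{CDP21} for the constant kernel in $d=2$, and to Chen, Shen and Zhang \cite{CSZ23} for Maxwellian molecules and soft potentials in $d=3$. Like these authors, we first solve a problem without loss term.

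For hard spheres, the closest results are \cite{Nie26}, the work of Hu, Liu, Peng and Zhou \cite{HLPZ26}, and that of He, Jiang, Kuo and Liang \cite{HJKL24}. The first two require $d-1$ derivatives to be small in $L^1$-based spaces (with $d=3$ and a weight in \cite{HLPZ26}). The third proves global well-posedness and scattering in $d=3$ if $\langle v\rangle^\ell f^0$ is small in $L^3_{x,v}$ and lies in $L^{15/8}_{x,v}$, where $\ell>28/9$. By H\"older's inequality, $\norm{\langle v\rangle f^0}_{\cL}\le C\norm{\langle v\rangle^\ell f^0}_{L^3_{x,v}}$ for $\ell>3$. Our smallness condition is therefore weaker than those of both \cite{Nie26} and \cite{HJKL24}. The data of \cite{HJKL24} fall under case 2, although we do not recover their uniqueness statement.

The norms of Section~\ref{sec_cells} are of Wiener amalgam type. Suprema over small spatial neighbourhoods also occur in the local theory of Qi \cite{Qi26}. Splitting a datum into a regular and a small part is familiar from the Navier--Stokes equations \cite{Cal90}, and our treatment of Besov regularity follows the approximation idea of Bona and Smith \cite{BS75}.

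\subsection{Structure of the paper}
Section~\ref{sec_prelim} states the three known theorems we rely on and sets up the function spaces. The estimates for the collision operator are proved in Section~\ref{sec_bilinear}. Section~\ref{sec_gwp} contains the construction of the majorant, the linear estimate and the proof of Theorem~\ref{thm_main}.

\section{Notation and preliminaries}\label{sec_prelim}
Constants implicit in $\lesssim$ depend only on $d$, $\sup b$ and orders of differentiation, unless stated otherwise. Function spaces are complex. We write $A=\partial_t+v\cdot\nabla_x$ and $w^\#(t)=U(-t)w(t)$, and $UF$ denotes the free solution $t\mapsto U(t)F$. The usual Littlewood--Paley projections in $x$ are $P_{\le j}$ and $P_j=P_{\le j}-P_{\le j-1}$, and $\norm{g}_{B^s_{1,1}}=\norm{P_{\le0}g}_{L^1}+\sum_{j\ge1}2^{js}\norm{P_jg}_{L^1}$.

\subsection{Known results}
For a unit vector $e$ let $X_eg(x)=\int_\R g(x+te)\dd t$.

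\begin{thm}[X-ray estimate \cite{Chr84}]\label{thm_xray}
For $n\ge1$ and measurable $\phi\ge0$ on $\R^n$,
\[
\Big(\int_{S^{n-1}}\norm{X_\nu\phi}_{L^{n+1}(\nu^\perp)}^{n+1}\dd\nu\Big)^{\frac1{n+1}}\le C_n\norm{\phi}_{L^{(n+1)/2}(\R^n)} .
\]
\end{thm}
The case $n=2$ goes back to \cite{OS82}. For $n=1$, both $S^0$ and $\nu^\perp=\{0\}$ carry the counting measure and the statement is trivial.

For $\beta>0$ let $\mathcal H^\beta_\infty(Z)$ be the infimum of $\sum r_i^\beta$ over all countable covers of $Z$ by open balls of radii $r_i$.

\begin{thm}[Capacitary inequality \cite{Ada88}]\label{thm_adams}
For integers $1\le l\le d-1$ and $g\in C_c^\infty(\R^d)$,
\[
\int_0^\infty\mathcal H^{d-l}_\infty(\{|g|>\lambda\})\dd\lambda\lesssim\norm{\nabla^lg}_{L^1}.
\]
\end{thm}

\begin{thm}[Velocity averaging \cite{GLPS88,DL89}]\label{thm_avg}
Let $(g_n)$ and $(Ag_n)$ be relatively weakly compact in $L^1_{\rm loc}((0,\infty)\times\R^{2d})$, and let $\psi\in C_c(\R^d)$. Then $(\int g_n\psi(v)\dd v)$ is relatively compact in $L^1_{\rm loc}((0,\infty)\times\R^d)$.
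\end{thm}

\subsection{Function spaces and embeddings}
Let $\cM$ be the set of measurable $\mu\ge0$ on $\R^d$ whose integral over every ball of radius $r\le1$ is at most $r$. We define the space $Y$ by the norm
\[
\norm{g}_Y:=\sup_{\mu\in\cM}\int|g|\mu\dd x .
\]
It is a local variant of the Choquet space for $\mathcal H^1_\infty$ studied in \cite{Ada88}. The norm is monotone and translation invariant, and it satisfies Minkowski's inequality for integrals and series. By Fatou's lemma, the supremum may be restricted to a countable $L^1_{\rm loc}$-dense subset of $\cM$, so the norm depends measurably on parameters. For balls $D$ of radius $r\le1$ and unit vectors $e$ we have
\begin{equation}\label{eq_Y}
\norm{1_D}_Y\le r,\qquad \norm{g}_{L^1}+\norm{g}_{L^d}\lesssim\norm{g}_Y,\qquad\norm{X_e|g|}_{L^\infty}\le2\norm{g}_Y .
\end{equation}
Indeed, $\cM$ contains small positive constants and, by H\"older's inequality, all $\mu\ge0$ which are small in $L^{d/(d-1)}$. It also contains $\psi(x-(x\cdot e)e)$ whenever $\psi\ge0$ and $\int_{e^\perp}\psi\le\frac12$.

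Let $\cY$ be the closure of the bounded, compactly supported functions in the Banach space $L^1_vY$. If $|W|\le G\in\cY$, then $W\in\cY$, as one sees by truncating $W$ at approximations of $G$. By \eqref{eq_Y}, $\cY$ embeds into $\cL$ and into $L^1=L^1_{x,v}$.

\begin{lem}\label{lem_atoms}
Let $m\ge d-1$ and $0\le k\le m$ be integers. Every $g\in C_c^\infty(\R^d)$ is a finite sum of bounded, compactly supported functions $g_i$ with
\[
\sum_i\norm{g_i}_{L^1}^{k/m}\norm{g_i}_Y^{1-k/m}\lesssim\norm{g}_{W^{m-k,1}} .
\]
\end{lem}
\begin{proof}
The case $k=m$ is trivial. Otherwise let $l=\min(m-k,d-1)$. Then $l\ge(d-1)(m-k)/m$, that is, $1+(d-1)k/m\ge d-l$. By a partition of unity we may assume that $g$ is supported in an open unit ball.

By Theorem~\ref{thm_adams}, each compact set $\{|g|\ge2^n\}$, $n\in\mathbb Z$, has a finite cover by balls $D_{n,i}$ of radii $r_{n,i}\le1$ such that $\sum_{n,i}2^nr_{n,i}^{d-l}\lesssim\norm{\nabla^lg}_{L^1}$. Split $g1_{\{2^n\le|g|<2^{n+1}\}}$ into functions $g_{n,i}$ with $|g_{n,i}|\le2^{n+1}1_{D_{n,i}}$. By \eqref{eq_Y},
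\[
\norm{g_{n,i}}_{L^1}^{k/m}\norm{g_{n,i}}_Y^{1-k/m}\lesssim2^nr_{n,i}^{1+(d-1)k/m}\le2^nr_{n,i}^{d-l}.
\]
We keep the finitely many pieces with $n\ge n_0$ and the remainder $g1_{\{|g|<2^{n_0}\}}$. Both norms of the remainder are $O(2^{n_0})$, so it suffices to take $-n_0$ large.
\end{proof}

The case $k=0$ and density give $W^{d-1,1}\hookrightarrow Y$. Since $B^s_{1,1}\hookrightarrow W^{d-1,1}$, it follows that $\cX^s\hookrightarrow\cY$. For $\varphi\in\cY$ we put
\[
\norm{\varphi}_*:=\inf\big\{\norm{\varphi_1}_{\cL}+\norm{\varphi_2}_{\cY}:\ |\varphi|\le\varphi_1+\varphi_2,\ 0\le\varphi_1\in C_c(\R^{2d}),\ 0\le\varphi_2\in\cY\big\}.
\]
This is a monotone norm, and $\norm{\varphi}_{\cL}\lesssim\norm{\varphi}_*\le\norm{\varphi}_{\cY}$. If $\varphi$ is the limit in $\cY$ of functions $\psi_n\in C_c$, then $|\varphi|\le|\psi_n|+|\varphi-\psi_n|$ shows that $\norm{\varphi}_*\le\norm{\varphi}_{\cL}$. As $C_c^\infty$ is dense in $\cX^s$,
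\begin{equation}\label{eq_star}
\norm{\varphi}_*\le\norm{\varphi}_{\cL}\qquad\text{for all }\varphi\in\cX^s\cup C_c(\R^{2d}).
\end{equation}
The same inequality holds if $\varphi$ is bounded, compactly supported and a.e.\ continuous, because $|\varphi|$ is then a.e.\ the limit of a decreasing sequence in $C_c$.

For $\cE\in\{\cL,\cY,L^1\}$, the solution space $\cN(\cE)$ consists of all $w$ such that, for a.e.\ $(x,v)$ and all $t\ge0$, we have $w^\#(t)=w(0)+\int_0^t(Aw)^\#\dd r$, where $w(0)$ and $Aw$ are measurable functions with
\[
[w]:=|w(0)|+\int_0^\infty|(Aw)^\#|\dd t\in\cE .
\]
It is a Banach space with norm $\norm{[w]}_{\cE}$, and $|w|\le U[w]$. As in \cite{Nie26}, we also use the Banach space $\cN^s\subset\cN(L^1)$ with norm $\norm{w(0)}_{\cX^s}+\norm{Aw}_{L^1_t\cX^s}$. By Fubini's theorem this norm equals
\[
\sum_{|\alpha|\le s}\norm{\partial_x^\alpha w}_{\cN(L^1)}\qquad\text{or}\qquad\norm{P_{\le0}w}_{\cN(L^1)}+\sum_{j\ge1}2^{js}\norm{P_jw}_{\cN(L^1)}
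\]
in the Sobolev and the Besov case, respectively. Minkowski's inequality gives $\cN^s\subset\cN(\cL)$.

\subsection{A family of equivalent norms}\label{sec_cells}
Let $\cD_\rho$ be the grid of half-open dyadic cubes of side $\rho$, and let $\delta\le1\le R$ be powers of two. For $E\in\{Y,L^1(\R^d)\}$ we define
\[
\norm{g}_{E^{\delta,R}}:=\sum_{\Omega\in\cD_R}\Big(\sum_{\Delta\in\cD_\delta,\ \Delta\subset\Omega}\norm{1_\Delta g}_E^d\Big)^{1/d}.
\]
Equivalently, $\norm{g}_{E^{\delta,R}}=\sum_\Omega\norm{\Pi_Eg}_{L^d(\Omega)}$ with $\Pi_Eg=\sum_{\Delta\in\cD_\delta}\delta^{-1}\norm{1_\Delta g}_E1_\Delta$. These norms are monotone and satisfy Minkowski's inequality. Implicit constants do not depend on $\delta$ and $R$.

\begin{lem}\label{lem_cells}
We have $(\delta/R)^{d-1}\norm{g}_E\le\norm{g}_{E^{\delta,R}}\lesssim\norm{g}_E$. Moreover,
\[
\inf_{\delta,R}\norm{\varphi}_{L^1_vY^{\delta,R}}\lesssim\norm{\varphi}_*\qquad\text{for all }\varphi\in\cY .
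\]
\end{lem}
\begin{proof}
The lower bound follows from the triangle and H\"older inequalities, and the upper bound is clear for $E=L^1$.

For $E=Y$, choose $\mu_\Delta\in\cM$ and $c_\Delta\ge0$ with $\sum_{\Delta\subset\Omega}c_\Delta^{d/(d-1)}\le1$ for every $\Omega$. Put $\mu=\sum c_\Delta1_\Delta\mu_\Delta$, and let $D$ be a ball of radius $r\le1$. If $r\le\delta$, then $D$ meets $O(1)$ cubes $\Delta$, so $\int_D\mu\lesssim r$. If $r>\delta$, it meets $O(1)$ cubes $\Omega$ and $O((r/\delta)^d)$ cubes $\Delta$. Since $\int_\Delta\mu_\Delta\lesssim\delta$, H\"older's inequality gives $\int_D\mu\lesssim\delta\sum_{\Delta\cap D\ne\emptyset}c_\Delta\lesssim r$. Hence $\sum c_\Delta\int_\Delta|g|\mu_\Delta\lesssim\norm{g}_Y$. Taking the supremum over all $\mu_\Delta$ and $c_\Delta$ proves the upper bound.

Now let $|\varphi|\le\varphi_1+\varphi_2$ as in the definition of $\norm{\varphi}_*$. The upper bound takes care of $\varphi_2$. Fix $R$ such that $\varphi_1$ vanishes for $x\notin[-R,R)^d$, a union of $2^d$ cubes $\Omega$. On each $\Delta$ we have $\Pi_Y\varphi_1(\cdot,v)\lesssim\sup_\Delta\varphi_1(\cdot,v)$ by \eqref{eq_Y}. Uniform continuity therefore gives $\limsup_{\delta\to0}\norm{\varphi_1}_{L^1_vY^{\delta,R}}\lesssim\norm{\varphi_1}_{\cL}$.
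\end{proof}

\section{Bilinear estimates}\label{sec_bilinear}
We first freeze the incoming velocities. For $e,\omega\in S^{d-1}$ and functions $g,h\ge0$ on $\R^d$ let
\[
T_{e,\omega}(g,h)(x):=\int_\R g(x+tp)h(x+tq)\dd t,\qquad p=-(e\cdot\omega)\omega,\quad q=e+p .
\]
Note that $|p|,|q|\le1$. All estimates below are uniform in $e$. The next lemma is the central one.

\begin{lem}\label{lem_Ld}
$\displaystyle\int_{S^{d-1}}\norm{T_{e,\omega}(g,h)}_{L^d}\dd\omega\lesssim\norm{g}_{L^d}\norm{h}_{L^d}$.
\end{lem}
\begin{proof}
Since $T_{e,\omega}$ is even in $\omega$, it suffices to consider $\omega=\cos\theta\,e+\sin\theta\,\nu$, where $0<\theta<\frac\pi2$ and $\nu$ is a unit vector in $e^\perp\cong\R^{d-1}$. Then $\mathrm d\omega=\sin^{d-2}\theta\dd\theta\dd\nu$. With $\kappa=\sin\theta\cos\theta$ we have
\[
p=-\cos^2\theta\,e-\kappa\nu,\qquad q=\sin^2\theta\,e-\kappa\nu .
\]
Thus $p$ and $q$ have the same component in $e^\perp$.

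Write $g(a,y)=g(ae+y)$ for $y\in e^\perp$, and likewise for $h$. Let $x=ae+\sigma\nu+z$ with $z\perp e,\nu$. The substitution $\tau=\sigma-t\kappa$ gives
\[
T_{e,\omega}(g,h)(x)=\frac1\kappa\int_\R g(a_1+\tau\cot\theta,\,z+\tau\nu)\,h(a_2-\tau\tan\theta,\,z+\tau\nu)\dd\tau,
\]
where $a_1=a-\sigma\cot\theta$ and $a_2=a+\sigma\tan\theta$. We have $\mathrm da\dd\sigma=\kappa\dd a_1\dd a_2$. For fixed $z$ and $\tau$, the integrand is a function of $a_1$ times a function of $a_2$. Its norm in $L^d(\mathrm da_1\dd a_2)$ is therefore $\phi(z+\tau\nu)$, where
\[
\phi(y):=\norm{g(\cdot,y)}_{L^d(\R)}\norm{h(\cdot,y)}_{L^d(\R)},\qquad y\in e^\perp .
\]
Minkowski's inequality, followed by integration in $z$, yields
\[
\norm{T_{e,\omega}(g,h)}_{L^d(\R^d)}\le\kappa^{\frac1d-1}\norm{X_\nu\phi}_{L^d(e^\perp\cap\nu^\perp)} .
\]
The function $\phi$ does not depend on $\omega$, and $\kappa^{\frac1d-1}$ is integrable over $(0,\frac\pi2)$. By H\"older's inequality in $\nu$ and Theorem~\ref{thm_xray} with $n=d-1$, the integral over $\omega$ is at most a constant times $\norm{\phi}_{L^{d/2}(e^\perp)}\le\norm{g}_{L^d}\norm{h}_{L^d}$.
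\end{proof}

The $L^1$-case of the following lemma is a form of the transversality estimate in \cite{Nie26}.

\begin{lem}\label{lem_TY}
For $E\in\{Y,L^1(\R^d)\}$ and every $\omega$, both $\norm{T_{e,\omega}(g,h)}_E$ and $\norm{T_{e,\omega}(h,g)}_E$ are at most $4\norm{g}_E\norm{h}_Y$.
\end{lem}
\begin{proof}
We only use that $q-p$ is a unit vector, so it suffices to treat $T=T_{e,\omega}(g,h)$. For $E=L^1$ the claim follows from $\int T=\int g\,X_eh$ and \eqref{eq_Y}.

Let $\mu\in\cM$, and let $D,D'$ be balls of radii $r,r'\le1$. Translations in the spatial integrals give
\begin{align*}
\int T\mu&=\int g\mu_1,&\mu_1(y)&:=\int_\R h(y+te)\mu(y-tp)\dd t,\\
\int_D\mu_1&=\int h\mu_2,&\mu_2(z)&:=\int_\R1_D(z-te)\mu(z-tq)\dd t .
\end{align*}
The set $D'\cap(D+te)$ lies in a ball of radius $\min(r,r')$. It is empty unless $t$ belongs to an interval of length $2(r+r')$. Hence $\int_{D'}\mu_2\le2(r+r')\min(r,r')\le4rr'$, which means $\mu_2\in4r\cM$. It follows that $\int_D\mu_1\le4r\norm{h}_Y$ for all $D$, and so $\int T\mu\le4\norm{g}_Y\norm{h}_Y$.
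\end{proof}

\begin{lem}\label{lem_Tcells}
For $E\in\{Y,L^1(\R^d)\}$, uniformly in $\delta$ and $R$,
\[
\int_{S^{d-1}}\big(\norm{T_{e,\omega}(g,h)}_{E^{\delta,R}}+\norm{T_{e,\omega}(h,g)}_{E^{\delta,R}}\big)\dd\omega\lesssim\norm{g}_{E^{\delta,R}}\norm{h}_{Y^{\delta,R}} .
\]
\end{lem}
\begin{proof}
The two terms are handled in the same way, and we treat the first. The norms are sums over $\cD_R$, so we may assume that $g$ and $h$ vanish outside cubes $\Omega',\Omega''\in\cD_R$, respectively. If $x+tp\in\Omega'$ and $x+tq\in\Omega''$, then $te\in\Omega''-\Omega'$. This confines $t$ to an interval of length $O(R)$, and hence $x$ to $O(1)$ cubes of $\cD_R$. Consequently
\begin{equation}\label{eq_loc}
\norm{T_{e,\omega}(g,h)}_{E^{\delta,R}}\lesssim\norm{\Pi_ET_{e,\omega}(g,h)}_{L^d(\R^d)} .
\end{equation}

Fix $\omega$ and $\Delta\in\cD_\delta$. Call a pair $\Delta',\Delta''\in\cD_\delta$ incident if there are $x_0\in\Delta$ and $t_0\in\R$ with $x_0+t_0p\in\Delta'$ and $x_0+t_0q\in\Delta''$. Only incident pairs contribute to $T_{e,\omega}(g,h)$ on $\Delta$. Lemma~\ref{lem_TY} therefore gives
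\[
\norm{1_\Delta T_{e,\omega}(g,h)}_E\le4\sum_{\text{incident}}\norm{1_{\Delta'}g}_E\norm{1_{\Delta''}h}_Y .
\]
For an incident pair, $x\in\Delta$ and $|t-t_0|\le\delta$, the points $x+tp$ and $x+tq$ lie in the concentric dilates $5\Delta'$ and $5\Delta''$. Hence $T_{e,\omega}(1_{5\Delta'},1_{5\Delta''})\ge2\delta$ on $\Delta$. We obtain the pointwise bound
\[
\Pi_ET_{e,\omega}(g,h)\le2\,T_{e,\omega}(\tilde g,\tilde h),
\]
where $\tilde g=\sum_{\Delta'}\delta^{-1}\norm{1_{\Delta'}g}_E1_{5\Delta'}$ and $\tilde h=\sum_{\Delta''}\delta^{-1}\norm{1_{\Delta''}h}_Y1_{5\Delta''}$. These two functions do not depend on $\omega$. They are sums of $5^d$ translates of $\Pi_Eg$ and $\Pi_Yh$, so $\norm{\tilde g}_{L^d}\lesssim\norm{g}_{E^{\delta,R}}$ and $\norm{\tilde h}_{L^d}\lesssim\norm{h}_{Y^{\delta,R}}$. The claim follows from \eqref{eq_loc} and Lemma~\ref{lem_Ld}.
\end{proof}

We now return to the collision operator. For functions $F,G$ of $(x,v)$ and an interval $I\subset[0,\infty)$ let
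\begin{align*}
\Gamma(F,G)&:=\int_0^\infty Q^+(UF,UG)^\#\dd t,\\
\Lambda_IG(x,v)&:=|S^{d-1}_+|\,\sup b\int_I\int_{\R^d}|v-u|\,G(x+t(v-u),u)\dd u\dd t ,
\end{align*}
and $\Lambda=\Lambda_{[0,\infty)}$. Thus $\int_IL(UG)^\#\dd t\le\Lambda_IG$ for $G\ge0$. We also put $|I|_*=\int_I(1+t)^{-d}\dd t$.

\begin{lem}\label{lem_Gamma}
There is $C_0$, depending only on $d$ and $\sup b$, such that the following holds for all $F,G\ge0$.
\begin{enumerate}[(a)]
\item $\norm{\Gamma(F,G)}_{\cL}\le C_0\norm{F}_{\cL}\norm{G}_{\cL}$.
\item For $E\in\{Y,L^1(\R^d)\}$ and all $\delta,R$, the norms of $\Gamma(F,G)$ and $\Gamma(G,F)$ in $L^1_vE^{\delta,R}$ are at most $C_0\norm{F}_{L^1_vE^{\delta,R}}\norm{G}_{L^1_vY^{\delta,R}}$.
\item $\norm{\Lambda_IG}_{L^\infty}\le C_0\norm{G}_{L^1_vY}$ and $\iint F\Lambda_IG=\iint G\Lambda_IF$.
\item If $F$ and $G$ have bounded velocity support, then so has $\Gamma(F,G)$, with a bound depending only on these supports. If they are bounded and compactly supported, then so is $\Gamma(F,G)$, and $\Lambda_IG\le C_G(1+|v|)|I|_*$.
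\end{enumerate}
\end{lem}
\begin{proof}
With $e=(v^*-u^*)/|v^*-u^*|$ we have $v-v^*=|v-u|p$ and $v-u^*=|v-u|q$. Rescaling time by $|v-u|$ removes this factor from the kernel, and so
\begin{equation}\label{eq_GammaT}
\Gamma(F,G)(\cdot,v)\le\sup b\int_{\R^d}\int_{S^{d-1}}T_{e,\omega}\big(F(\cdot,v^*),G(\cdot,u^*)\big)\dd\omega\dd u .
\end{equation}
We apply Minkowski's inequality in $x$ and integrate in $v$. For fixed $\omega$ we pass to the variables $(v^*,u^*)$, which preserves Lebesgue measure. Then we integrate in $\omega$ with $(v^*,u^*)$, and hence $e$, fixed. Lemmas~\ref{lem_Ld} and~\ref{lem_Tcells} give (a) and (b).

The same rescaling of time and \eqref{eq_Y} give the bound in (c). The identity follows from the translation $x\mapsto x-t(v-u)$.

The first claim in (d) follows from $|v|^2+|u|^2=|v^*|^2+|u^*|^2$. If $F,G$ are bounded and supported in $|x|,|v|\le\rho$, then only $|t|\le2\rho$, $|x|\le3\rho$ and $|u|,|v|\le2\rho$ contribute in \eqref{eq_GammaT}. Moreover, the $u$-integral in $\Lambda_IG$ extends over a set of measure at most $C_G(1+t)^{-d}$ on which $|u|\le\rho$.
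\end{proof}

By (b), (d) and Lemma~\ref{lem_cells}, $\Gamma$ maps $\cY\times\cY$ to $\cY$. Let $\mathcal B(g,h)$ be the solution $w$ of $Aw=Q(g,h)$, $w(0)=0$. Since $[\mathcal B(g,h)]\le\Gamma([g],[h])+[g]\Lambda[h]$, we obtain
\begin{equation}\label{eq_B}
\norm{\mathcal B(g,h)}_{\cN(\cE)}+\norm{\mathcal B(h,g)}_{\cN(\cE)}\lesssim\norm{g}_{\cN(\cE)}\norm{h}_{\cN(\cY)},\qquad\cE\in\{\cY,L^1\}.
\end{equation}

\section{Global well-posedness for data small in $L^1_vL^d_x$}\label{sec_gwp}

\begin{definition}\label{def_mild}
A global mild solution of \eqref{IVP} is a nonnegative $f\in\cN(\cL)$ with $f(0)=f^0$ such that, almost everywhere, $Q^+(f,f)$ and $fL(f)$ are finite and $Af=Q(f,f)$.
\end{definition}
As $\cN^s\subset\cN(\cL)$, this includes the nonnegative solutions considered in \cite{Nie26}.

We now fix $\varepsilon_0\le1/(8C_0)$ so small that $\norm{\phi}_*<\varepsilon_0$ implies both $\norm{\phi}_{\cL}\le1/(8C_0)$ and $\norm{\phi}_{L^1_vY^{\delta,R}}\le1/(8C_0)$ for some $\delta,R$. This is possible by Lemma~\ref{lem_cells}.

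\begin{lem}[Majorant]\label{lem_maj}
Let $\phi\ge0$ and $\norm{\phi}_{\cL}\le1/(8C_0)$. There is $F\ge0$ with $F=\phi+\Gamma(F,F)$ and $\norm{F}_{\cL}\le2\norm{\phi}_{\cL}$ such that:
\begin{enumerate}[(a)]
\item Every mild solution with $f^0\le\phi$ satisfies $f\le UF$.
\item If $\phi\in\cY$ and $\norm{\phi}_*<\varepsilon_0$, then $F\in\cY$ and $\norm{F}_{L^1_vY^{\delta,R}}\le1/(4C_0)$ for some $\delta,R$.
\item If $\varrho(v)=(1+\eta^2|v|^2)^{1/2}$ and $\norm{\varrho\phi}_{\cL}\le1/(8C_0)$, then $\varrho F\in\cL$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem_Gamma}(a), the map $F\mapsto\phi+\Gamma(F,F)$ is a contraction on the closed ball of radius $2\norm{\phi}_{\cL}$. Let $F$ be the limit of the iterates of $0$. In case (b), the same iterates converge in $\cY$ with the norm of $L^1_vY^{\delta,R}$, by Lemma~\ref{lem_Gamma}(b). In case (c) they converge in the weighted norm, because $\varrho(v)\le\varrho(v^*)\varrho(u^*)$ gives $\varrho\Gamma(F,G)\le\Gamma(\varrho F,\varrho G)$.

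For (a) let $G_T=f^0+\int_0^TQ^+(f,f)^\#\dd t$. Since $G_\infty\le f^0+\Gamma([f],[f])\in\cL$, the function $T\mapsto\norm{G_T}_{\cL}$ is continuous on $[0,\infty]$. For $t\le T$ we have $f^\#(t)\le G_T$, and hence $G_T\le\phi+\Gamma(G_T,G_T)$. This excludes the value $\norm{G_T}_{\cL}=1/(4C_0)$, so $\norm{G_\infty}_{\cL}<1/(4C_0)$. The function $Z=(G_\infty-F)_+$ satisfies $Z\le\Gamma(Z,G_\infty)+\Gamma(F,Z)$. Therefore $\norm{Z}_{\cL}\le\frac12\norm{Z}_{\cL}$, and $f^\#\le G_\infty\le F$.
\end{proof}

We shall also use the following observation. Suppose that $w\ge0$, $w(0)\le\phi$ and $Aw=a_+-a_-$ along a.e.\ characteristic, with $0\le a_+\le Q^+(UF,UF)$ and $a_-\ge0$. Then $\int_0^\infty a_-^\#\dd t\le w(0)+\int_0^\infty a_+^\#\dd t\le F$, and hence
\begin{equation}\label{eq_2F}
[w]\le2F .
\end{equation}

In the next lemma $\norm{\Lambda F}_{L^\infty}$ may be large, so the loss term cannot simply be absorbed.

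\begin{lem}[Linear estimate]\label{lem_lin}
Let $F$ be as in Lemma~\ref{lem_maj}(b) and $\cE\in\{\cY,L^1\}$. Suppose that $w,z\in\cN(\cE)$, $w(0)=z(0)$, $0\le\lambda\le L(UF)$ and
\[
|Aw+\lambda w|\le Q^+(|w|,UF)+Q^+(UF,|w|)+(UF)L(|w|)+|Az| .
\]
Then $\norm{w}_{\cN(\cE)}\le C_F\norm{z}_{\cN(\cE)}$.
\end{lem}
\begin{proof}
Constants in this proof may depend on $F$. Consider the positive operators
\[
KW=\Gamma(W,F)+\Gamma(F,W),\qquad S_IW=F\Lambda_IW
\]
on $\cE$. By Lemma~\ref{lem_Gamma}, they are bounded and depend continuously on $F\in\cY$ in operator norm, uniformly in $I$. In one of the equivalent norms of Lemma~\ref{lem_cells}, $K$ has norm at most $\frac12$. Thus $\cR=(1-K)^{-1}=\sum_{n\ge0}K^n$ converges in operator norm and is positive.

\emph{Step 1.} We claim that
\begin{equation}\label{eq_SRS}
\norm{S_I\cR S_I}_{\cE\to\cE}\longrightarrow0\qquad\text{as }|I|_*\to0 .
\end{equation}
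It suffices to prove this for $S_IK^nS_I$ with fixed $n$. By continuity in $F$, we may then assume that $F$ is bounded and compactly supported. Let $W\ge0$.

If $\cE=\cY$, then $S_IW\le C\norm{W}_{\cY}F$. The function $K^nF$ is bounded and compactly supported, so Lemma~\ref{lem_Gamma}(d) gives
\[
S_IK^nS_IW\le C\norm{W}_{\cY}\,F\Lambda_I(K^nF)\le C_n|I|_*\norm{W}_{\cY}\,F .
\]
If $\cE=L^1$, then $W'=K^nS_IW$ is supported in a bounded set of velocities which does not depend on $W$ and $I$. By Lemma~\ref{lem_Gamma}(c) and (d),
\[
\norm{S_IW'}_{L^1}=\iint W'\Lambda_IF\le C_n|I|_*\norm{W}_{L^1}.
\]
This proves \eqref{eq_SRS}.

\emph{Step 2.} Since $d\ge2$, we have $|[0,\infty)|_*<\infty$. By \eqref{eq_SRS} we can split $[0,\infty)$ into finitely many intervals $I$ with $\norm{\cR S_I\cR S_I}\le\frac12$. Let $t_0$ be the left endpoint of such an interval, and put $W_I=\sup_{t\in I}|w^\#(t)|\in\cE$ and $W_0=|w^\#(t_0)|+[z]$.

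For a.e.\ $(x,v)$, the function $\lambda^\#$ is nonnegative and integrable in time. An integrating factor therefore gives $W_I\le W_0+KW_I+S_IW_I$. We apply $\cR$ and insert the resulting inequality into itself:
\[
W_I\le\cR W_0+\cR S_IW_I\le\cR W_0+\cR S_I\cR W_0+\cR S_I\cR S_IW_I .
\]
Hence $\norm{W_I}_{\cE}\le C\norm{W_0}_{\cE}$. By induction over the intervals, $W=\sup_{t\ge0}|w^\#(t)|$ satisfies $\norm{W}_{\cE}\le C\norm{[z]}_{\cE}$. The lemma follows from $[w]\le[z]+KW+F\Lambda W+W\Lambda F$.
\end{proof}

\begin{thm}[Well-posedness without derivatives]\label{thm_Y}
Let $0\le f^0\in\cY$ and $\norm{f^0}_*<\varepsilon_0$. Then \eqref{IVP} has exactly one global mild solution $f$, and $f\in\cN(\cY)$.

Moreover, there are an open ball $\cO\subset\cY$ centred at $f^0$ and a holomorphic Lipschitz map $\Psi:\cO\to\cN(\cY)$ such that $\Psi(\varphi)$ is the unique mild solution with datum $\varphi$ whenever $0\le\varphi\in\cO$. For $n\ge1$, $\varphi\in\cO$ and $h_i\in\cY$, its derivatives satisfy
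\begin{equation}\label{eq_dPsi}
\norm{\Psi^{(n)}(\varphi)[h_1,\dots,h_n]}_{\cN(L^1)}\le C_{n,f^0}\norm{h_1}_{L^1}\prod_{i=2}^n\norm{h_i}_{\cY} .
\end{equation}
\end{thm}
\begin{proof}
\emph{Existence and uniqueness.} Let $F$ be the majorant for $\phi=f^0$. For $0\le g,h\le UF$ define $\Theta(g,h)$ by
\[
\Theta(g,h)^\#(t)=e^{-\int_0^tL(h)^\#}f^0+\int_0^te^{-\int_r^tL(h)^\#}Q^+(g,g)^\#(r)\dd r .
\]
This is the solution of $Aw+L(h)w=Q^+(g,g)$, $w(0)=f^0$. It is increasing in $g$, decreasing in $h$, and lies between $0$ and $UF$. By \eqref{eq_2F} it belongs to $\cN(\cY)$.

Following \cite{KS78}, put $f_0^-=0$, $f_0^+=UF$ and $f^\pm_{n+1}=\Theta(f_n^\pm,f_n^\mp)$. By induction, $f_n^-\le f_{n+1}^-\le f_{n+1}^+\le f_n^+$. By dominated convergence the limits satisfy $f^\pm=\Theta(f^\pm,f^\mp)$. Their difference $w=f^+-f^-$ vanishes at $t=0$ and solves
\[
Aw+L(f^-)w=Q^+(w,f^+)+Q^+(f^-,w)+f^-L(w).
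\]
Lemma~\ref{lem_lin} with $z=0$ gives $w=0$, so $f=f^+=f^-$ is a mild solution. Any mild solution $g$ with the same datum satisfies $g\le UF$ by Lemma~\ref{lem_maj}(a), and therefore $g=\Theta(g,g)$. Induction gives $f_n^-\le g\le f_n^+$, hence $g=f$.

\emph{Construction of $\Psi$.} The polynomial map $\Phi(g)=g-\mathcal B(g,g)$ on $\cN(\cY)$ satisfies $\Phi(f)=Uf^0$. Its derivative at $g$ is
\[
J_gw=w-\mathcal B(g,w)-\mathcal B(w,g),
\]
which by \eqref{eq_B} also acts on $\cN(L^1)$. If $0\le\theta\le1$ and $J_{\theta f}w=z$, then $w(0)=z(0)$ and
\[
Aw+\theta L(f)w=\theta\big(Q^+(f,w)+Q^+(w,f)-fL(w)\big)+Az .
\]
Lemma~\ref{lem_lin} gives $\norm{w}\le C\norm{J_{\theta f}w}$ in both spaces, uniformly in $\theta$. As $J_0$ is the identity, the method of continuity shows that $J_f$ is invertible on both spaces.

By \eqref{eq_B} and the inverse function theorem, there is an open ball $\cU\subset\cN(\cY)$ centred at $f$ with two properties: $\Phi$ maps $\cU$ biholomorphically onto an open set, and the inverses $J_g^{-1}$, $g\in\cU$, are uniformly bounded on both spaces. We put $\Psi(\varphi)=(\Phi|_{\cU})^{-1}(U\varphi)$ for $\norm{\varphi-f^0}_{\cY}<2\rho$, where $0<\rho<\varepsilon_0-\norm{f^0}_*$ is small. Let $\cO$ be the ball of radius $\rho$.

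We have $\Psi'(\varphi)h=J_{\Psi(\varphi)}^{-1}Uh$. This gives the Lipschitz bound and \eqref{eq_dPsi} for $n=1$ on the ball of radius $2\rho$. Cauchy's estimates for $\varphi\mapsto\Psi'(\varphi)h_1\in\cN(L^1)$ give \eqref{eq_dPsi} on $\cO$ for all $n$.

\emph{Nonnegative data.} Let $0\le\varphi\in\cO$. The data $\varphi_\theta=(1-\theta)f^0+\theta\varphi$, $0\le\theta\le1$, are bounded by $\phi=f^0+|\varphi-f^0|$, and $\norm{\phi}_*<\varepsilon_0$. They therefore have unique mild solutions $f_\theta$, with a common majorant. The difference $w=f_\theta-f_{\theta'}$ solves
\[
Aw+L(f_{\theta'})w=Q^+(w,f_\theta)+Q^+(f_{\theta'},w)-f_\theta L(w).
\]
By Lemma~\ref{lem_lin} with $z=U(\varphi_\theta-\varphi_{\theta'})$, the curve $\theta\mapsto f_\theta$ is continuous in $\cN(\cY)$. The set $\{\theta:f_\theta=\Psi(\varphi_\theta)\}=\{\theta:f_\theta\in\cU\}$ is thus closed and open in $[0,1]$. It contains $0$, so $\Psi(\varphi)=f_1$.
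\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\textbf{Case 1: $f^0\in\cX^s$.} By \eqref{eq_star}, Theorem~\ref{thm_Y} gives existence and uniqueness. We keep the notation of its proof and show that $\Psi$ is a Lipschitz map from a neighbourhood of $f^0$ in $\cX^s$ to $\cN^s$. Constants may now depend on $f^0$.

\emph{Translations.} Let $\tau_y$ denote the translation $x\mapsto x+y$. Since $\tau_yf$ is a mild solution and $\tau_yf^0\to f^0$ in $\cX^s$, we have $\tau_yf=\Psi(\tau_yf^0)\to f$ in $\cN(\cY)$ as $y\to0$. Hence, for $\varphi\in\cO\cap\cX^s$ and small $y$, the function $\tau_y\Psi(\varphi)$ lies in $\cU$. As $\Phi$ commutes with translations,
\begin{equation}\label{eq_trans}
\tau_y\Psi(\varphi)=\Psi(\tau_y\varphi).
\end{equation}
The space $\cS=\bigcap_mL^1_vW^{m,1}$ is dense in $\cX^s$, and $y\mapsto\tau_y\varphi\in\cY$ is smooth for $\varphi\in\cS$. We differentiate \eqref{eq_trans} at $y=0$. For $\varphi\in\cO\cap\cS$ and $\alpha\ne0$, this shows that $\partial_x^\alpha\Psi(\varphi)$ is a finite sum of terms
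\begin{equation}\label{eq_chain}
\Psi^{(n)}(\varphi)[\partial_x^{\alpha_1}\varphi,\dots,\partial_x^{\alpha_n}\varphi],\qquad\alpha_1+\dots+\alpha_n=\alpha .
\end{equation}
We claim that, for some $\eta>0$,
\begin{equation}\label{eq_bdd}
\norm{\Psi(\varphi)}_{\cN^s}\le C\qquad\text{for all }\varphi\in\cS\text{ with }\norm{\varphi-f^0}_{\cX^s}<2\eta .
\end{equation}

\emph{Sobolev spaces.} Let $s=m$, and let $k_1,\dots,k_n\ge0$ be integers with sum $m$. Since $\Psi^{(n)}(\varphi)$ is symmetric, any one of the $h_i$ can be placed in $L^1$ in \eqref{eq_dPsi}. The geometric mean of these $n$ bounds with weights $k_i/m$ is
\[
\norm{\Psi^{(n)}(\varphi)[h_1,\dots,h_n]}_{\cN(L^1)}\le C\prod_i\norm{h_i}_{L^1}^{k_i/m}\norm{h_i}_{\cY}^{1-k_i/m}.
\]
Suppose that $h_i=g_i(x)1_{V_i}(v)$ with $g_i\in C_c^\infty$ and bounded measurable sets $V_i$. Expanding each $g_i$ by Lemma~\ref{lem_atoms}, we obtain
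\begin{equation}\label{eq_multi}
\norm{\Psi^{(n)}(\varphi)[h_1,\dots,h_n]}_{\cN(L^1)}\le C\prod_i\norm{h_i}_{L^1_vW^{m-k_i,1}} .
\end{equation}
By multilinearity, \eqref{eq_multi} extends to the case where each $h_i$ is a finite sum of such products with disjoint velocity sets. These sums are dense in $L^1_vW^{m,1}\hookrightarrow\cY$, so \eqref{eq_multi} holds for all $h_i\in\cS$. For $1\le|\alpha|\le m$ we apply it to \eqref{eq_chain} with $k_i\ge|\alpha_i|$. Each term is then at most $C\norm{\varphi}_{\cX^m}^n$. Since $\Psi$ itself is bounded in $\cN(L^1)$, \eqref{eq_bdd} follows.

\emph{Besov spaces.} The operators $P_{\le j}$ are uniformly bounded on $\cX^s$ and converge strongly to the identity. We can therefore choose $j_0\ge0$ and $\eta$ such that $\varphi$ and all $\varphi_j=P_{\le j}\varphi$, $j\ge j_0$, lie in $\cO$ whenever $\norm{\varphi-f^0}_{\cX^s}<2\eta$. Minkowski's inequality gives the Bernstein bounds
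\[
\norm{\partial_x^\alpha\varphi_j}_{\cY}\lesssim2^{j|\alpha|}\norm{\varphi}_{\cY},\qquad\norm{\partial_x^\alpha P_j\varphi}_{L^1}\lesssim2^{j|\alpha|}\norm{P_j\varphi}_{L^1}.
\]
The first one and \eqref{eq_chain} show that $\norm{\Psi(\varphi_{j_0})}_{\cN^s}\le C$. For $j>j_0$ let $w_j=\Psi(\varphi_j)-\Psi(\varphi_{j-1})$. By \eqref{eq_trans}, for small $y$,
\[
\tau_yw_j=\int_0^1\Psi'\big(\tau_y((1-\theta)\varphi_{j-1}+\theta\varphi_j)\big)[\tau_yP_j\varphi]\dd\theta .
\]
We differentiate at $y=0$ and use \eqref{eq_dPsi}, placing the factor which comes from $\tau_yP_j\varphi$ in $L^1$. This gives $\norm{\partial_x^\alpha w_j}_{\cN(L^1)}\le C_\alpha2^{j|\alpha|}\norm{P_j\varphi}_{L^1}$ for all $\alpha$. Fix an integer $m>s$. Since $s>0$,
\[
\norm{w_j}_{\cN^s}\le C\sum_{k\ge0}2^{ks}\min\big(1,2^{m(j-k)}\big)\norm{P_j\varphi}_{L^1}\le C2^{js}\norm{P_j\varphi}_{L^1}.
\]
Thus $\Psi(\varphi_{j_0})+\sum_{j>j_0}w_j$ converges in $\cN^s$. Its sum in $\cN(\cY)$ is $\Psi(\varphi)$, and \eqref{eq_bdd} follows.

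\emph{Lipschitz bound.} Let $\varphi,h\in\cS$ with $\norm{\varphi-f^0}_{\cX^s}<\eta$ and $\norm{h}_{\cX^s}=1$. The operator $P_{\le k}$ maps $\cN(L^1)$ boundedly to $\cN^s$. Hence $\zeta\mapsto P_{\le k}\Psi(\varphi+\zeta h)\in\cN^s$ is holomorphic for $|\zeta|<\eta$, and by \eqref{eq_bdd} it is bounded uniformly in $k$. Cauchy's estimate gives $\norm{P_{\le k}\Psi'(\varphi)h}_{\cN^s}\le C$. Integrating along segments and letting $k\to\infty$, we find
\[
\norm{\Psi(\varphi)-\Psi(\tilde\varphi)}_{\cN^s}\le C\norm{\varphi-\tilde\varphi}_{\cX^s}
\]
for all $\varphi,\tilde\varphi\in\cS$ in the $\eta$-ball around $f^0$. By density, $\Psi|_{\cS}$ extends to a Lipschitz map from this ball to $\cN^s$. The extension agrees with $\Psi$, since both are continuous into $\cN(L^1)$. In particular $f\in\cN^s$, so $Q(f,f)\in L^1_t\cX^s$.

\medskip
\textbf{Case 2: $|v|f^0\in\cL$.} By dominated convergence we can choose $\eta>0$ such that $\varrho(v)=(1+\eta^2|v|^2)^{1/2}$ satisfies $\norm{\varrho f^0}_{\cL}<\varepsilon_0$. Take $0\le f_n^0\in C_c(\R^{2d})$ with $\sum_n\norm{\varrho(f_n^0-f^0)}_{\cL}<\varepsilon_0-\norm{\varrho f^0}_{\cL}$. Let $F$ be the majorant for $\phi=f^0+\sum_n|f_n^0-f^0|$.

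By \eqref{eq_star} and Theorem~\ref{thm_Y}, there are mild solutions $f_n$ with data $f_n^0$. By Lemma~\ref{lem_maj}, $f_n\le UF$ and $\varrho F\in\cL$. The function
\[
\Xi(t,x)=\Big(\int\varrho(v)(UF)(t,x,v)\dd v\Big)^2
\]
lies in $L^\infty_tL^{d/2}_x$, so it is locally integrable. Since $|v-u|\le C\varrho(v)\varrho(u)$,
\begin{equation}\label{eq_dom}
\int\big(Q^+(UF,UF)+(UF)L(UF)\big)\dd v\le C\,\Xi .
\end{equation}
Hence $f_n$ and $Af_n$ are dominated by fixed functions in $L^1_{\rm loc}([0,\infty)\times\R^{2d})$. Along a subsequence, $f_n$ converges weakly in this space to some $f$ with $0\le f\le UF$.

By Theorem~\ref{thm_avg} and a diagonal argument, we may assume that, for a.e.\ $(t,x)$, we have $\int f_n\psi\dd v\to\int f\psi\dd v$ for all $\psi$ in a countable, uniformly dense subset of $C_c(\R^d)$. Fix such a point with $\Xi(t,x)<\infty$. Then
\[
\iint f_n(v)f_n(u)H(v,u)\dd v\dd u\longrightarrow\iint f(v)f(u)H(v,u)\dd v\dd u
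\]
if $H$ is a linear combination of tensor products of these $\psi$. By density and $f_n\le UF$, the same holds for every $H$ which is integrable with respect to $(UF)(v)(UF)(u)\dd v\dd u$. In particular it holds if $|H|\le C|v-u|$.

For $\chi\in C_c([0,\infty)\times\R^{2d})$, the integral $\int Q(f_n,f_n)\chi\dd v$ has this form, by the change of variables $(v,u)\mapsto(v^*,u^*)$ in the gain term. Using \eqref{eq_dom} and dominated convergence in $(t,x)$, we conclude that $\iiint Q(f_n,f_n)\chi\to\iiint Q(f,f)\chi$. We can therefore pass to the limit in the sense of distributions in
\[
f_n^\#(t)=f_n^0+\int_0^tQ(f_n,f_n)^\#\dd r .
\]
After a modification on a null set, $f$ satisfies the limiting identity for a.e.\ $(x,v)$ and all $t$. By \eqref{eq_2F} we have $f\in\cN(\cL)$, so $f$ is a mild solution.

\medskip
\emph{Properties (i)--(iii).} The bound in (i) is Lemma~\ref{lem_maj}(a) with $\phi=f^0$. We claim that $f^\#$ is continuous with values in $\cX$ and has a limit $f_\infty\in\cX$ as $t\to\infty$. In case 1 this holds because $\partial_tf^\#\in L^1_t\cX^s$. In case 2 it holds pointwise a.e., and then in $\cL$ by dominated convergence, since $f^\#\le[f]$. As $U(t)$ is a strongly continuous group of isometries on $\cX$, properties (i) and (iii) follow. Finally, (ii) follows from the Lipschitz bound for $\Psi$, because $\sup_t\norm{w(t)}_{\cX^s}\le\norm{w}_{\cN^s}$.
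\end{proof}

\end{document}
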